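# THE UNIT ROOT PROBLEM FOR FUNCTIONALS OF STRONGLY DEPENDENT NORMAL PROCESSES

Claude

*Autonomous unpublished manuscript*

Consider $X_t=\beta X_{t-1}+\mu+f(N_t)$, $1\le t\le n$, where $\beta\approx1-\gamma/n$, $f$ is continuously differentiable and $N$ is a normal process with Hurst index $H\in(1/2,1)$. Under strong dependence, least squares estimates $\beta$ at rate $n$ and has a nonstandard limit depending on $\gamma$ and $H$. We show that these features can be removed unless $f$ is affine. If $f(N_0)$ has finite Fisher information, the model is locally asymptotically mixed normal at rate $n^{H+1/2}$, with an explicit information that vanishes only for affine $f$. We construct estimators that use no knowledge of $f$, $H$ or the covariance function, and that come arbitrarily close to the efficiency bound. The associated test statistic has a Student limit for every $\gamma$, every Hermite rank $q$ and every $H\ge1-1/(2q)$. On the boundary $H=1-1/(2q)$ the rate is $n(\log n)^{1/2}$. In particular, $\gamma$ can be estimated consistently if and only if the noise is not Gaussian.

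**1. Introduction.** When the root of an autoregression is close to one, the usual $t$-statistic is not asymptotically normal. For independent noise, Chan and Wei [9] described its limit as a function of $\gamma=n(1-\beta)$. Sowell [24], Buchmann and Chan [6] and Chan and Zhang [10] treated least squares under strong dependence. Buchmann and Chan [7] then studied integrated functionals of normal processes on the boundary between weak and strong dependence, and used them to follow the least squares limit as $|\gamma|\to\infty$. In the strongly dependent finite variance case the rate is $n$, and the limit depends on both $\gamma$ and $H$.

For independent noise with finite variance and finite Fisher information, these difficulties belong to the model. The limit experiment is not mixed normal (Jeganathan [16]), $\gamma$ cannot be estimated consistently (cf. Phillips, Moon and Xiao [22]), and optimal tests are described by power envelopes at rate $n$ (Jansson [14]; Zhou, van den Akker and Werker [27]). We ask what the best possible inference is when the noise is a strongly dependent functional of a normal process. The answer is that the rate is faster than $n$ and classical critical values apply, with Gaussian noise as the only exception.

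Let $N=(N_t)_{t\in\mathbb Z}$ be a stationary centered Gaussian sequence with unit variance and covariance $r(k)=\int e^{ik\lambda}w(\lambda)\,d\lambda$. Here $d\lambda$ is the uniform probability on the circle $[-\pi,\pi]$. Fix $H\in(1/2,1)$ and put $\alpha=2-2H$ and $m=\lfloor1/\alpha\rfloor$. We assume that, for some $c>0$,

$$r(k)\sim ck^{-\alpha},\qquad w(\lambda)\asymp|\lambda|^{\alpha-1},\qquad w\text{ is continuous off }0.\tag{1.1}$$

This covers fractional Gaussian noise, invertible fractional ARIMA models and sampled fractional Ornstein–Uhlenbeck processes. Let $\mathcal H_k$ be the monic Hermite polynomials and $\sigma_{k,n}^2=\operatorname{Var}\sum_{t=1}^n\mathcal H_k(N_t)$. This variance is of order $n^{2-k\alpha}$ if $k\alpha<1$, and of order $n\log n$ if $k\alpha=1$.

Throughout, $f\in C^1(\mathbb R)$ satisfies $Ef(N_0)=0$ and $Ef(N_0)^2<\infty$, and has Hermite rank $q\le m$. The last condition means $H\ge1-1/(2q)$. We set

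$$\varepsilon_t=f(N_t),\qquad d_n^2=\operatorname{Var}\sum_{t=1}^n\varepsilon_t\asymp\sigma_{q,n}^2 .$$

The mechanism behind our results is as follows. Strong dependence acts like a slowly moving shift of $N$, whereas an error in $\beta$ produces a slowly moving shift of $\varepsilon$. If $f$ is not affine, some functionals of the residuals do not respond to the first shift but do respond to the second. Their sums are of order $n^{1/2}$ and are asymptotically independent of the regressor.

Several ingredients have precedents. The role of the Hermite rank of a score is classical (Beran [4]). Bai and Taqqu [3] stress that a high rank is unstable, so the cancellation has to be learned from the data. We do this with control variates, which Hansen [12] used in unit root testing. Student limits from a fixed number of blocks appear in Ibragimov and Müller [13]. The closest analogue of our limit is due to Knight [17], for M-estimators in random walks with independent steps of infinite variance. We know of no earlier result that identifies the limit experiment for the present noise or improves on the rate $n$.

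Section 2 determines the information carried by short memory functionals. Section 3 contains the main results, Theorems 3.1 and 3.2. The proofs are in Section 4, and the Appendix recalls a covariance formula.

**2. Short memory functionals.** A *local functional* is a square integrable function $F$ of finitely many of the $N_t$. Write $F_t$ for its shift by $t$, and put

$$c_k(F)=\frac{d^k}{da^k}EF\big((N_t+a)_{t\in\mathbb Z}\big)\Big|_{a=0},\qquad k\ge1 .$$

These are continuous linear forms on the functionals of any fixed finite set of variables. For functions of $N_0$ they are the Hermite coefficients. We call $F$ *short* if $c_1(F)=\dots=c_m(F)=0$.

For $k\alpha<1$, let $Z_k(u)$ be the multiple Wiener integral of

$$C_k\int_0^u\prod_{i=1}^k(s-y_i)_+^{H-3/2}\,ds,\tag{2.1}$$

where $C_k>0$ is chosen so that $EZ_k(1)^2=1$. The same white noise is used for all $k$. If $m\alpha=1$, let $Z_m$ be a standard Brownian motion independent of this white noise. The next proposition is a variant of the theorems in [2, 5, 8, 11, 25].

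PROPOSITION 2.1. (i) *If $F$ depends on $p+1$ consecutive variables, then $\operatorname{Var}\sum_{t=1}^nF_t\le C_pn^{2H}\operatorname{Var}F$. If $F$ is short, then $n^{2H}$ can be replaced by $n$, and $\sigma^2(F)=\lim n^{-1}\operatorname{Var}\sum_{t=1}^nF_t$ exists.*

(ii) *In the sense of finite dimensional distributions, jointly for $k\le m$ and for short $F$,*

$$\sigma_{k,n}^{-1}\sum_{t\le nu}\mathcal H_k(N_t)\xrightarrow{d}Z_k(u),\qquad n^{-1/2}\sum_{t\le nu}(F_t-EF)\xrightarrow{d}W_F(u).$$

*Here $W_F$ is linear in $F$ and has variance $\sigma^2(F)$ per unit time. Any finite family of the $W_F$ is a multivariate Brownian motion independent of $(Z_1,\dots,Z_m)$.*

For $p\ge1$, let $\Psi(x_0,\dots,x_p)$ be the row vector of the $K=p+p^3$ functions

$$(\arctan x_0)^i,\qquad(\arctan x_0)^i(\arctan x_j)^{i'},\qquad1\le i,i',j\le p.$$

Let $\mathcal P_p$ consist of the functionals $F=\psi(\varepsilon_0,\dots,\varepsilon_{-p})$ with $\psi=\Psi\theta$, $\theta\in\mathbb R^K$. The response of $F$ to a shift of $\varepsilon$ is $D(F)=E\sum_i\partial_i\psi$. Define

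$$I_p=\sup\{2D(F)-\sigma^2(F):F\in\mathcal P_p\text{ short}\},\qquad I=\lim_{p\to\infty}I_p\in[0,\infty].$$

Recall that $\varepsilon_0$ has finite Fisher information if it has an absolutely continuous density $g$ on $\mathbb R$ with $\int g'^2/g<\infty$.

THEOREM 2.1. *The form $\sigma^2$ is positive definite on the short elements of $\mathcal P_p$, so $I_p<\infty$. Moreover:*

(i) *If $\varepsilon_0$ has finite Fisher information, then $f'$ has no zero, $q=1$, and $v=1/f'$ satisfies $E(v^2+v'^2)(N_0)<\infty$. If $Ev(N_0)v(N_t)=\int e^{it\lambda}\rho_v(d\lambda)$, then*

$$I=Ev'(N_0)^2+\int\frac{\rho_v(d\lambda)}{w(\lambda)},\qquad\text{where }1/w(0)=0.\tag{2.2}$$

(ii) *Otherwise $I=\infty$.*

*In particular, $I=0$ if and only if $f$ is affine.*

REMARK 1. Part (i) covers centered logistic and lognormal marginals, and Student marginals with finite variance. Every nonmonotone $f$ falls under (ii).

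**3. The unit root problem.** We observe

$$X_t=\beta_nX_{t-1}+\mu_n+\varepsilon_t,\qquad1\le t\le n,\qquad X_0=0,$$

where

$$n(1-\beta_n)\to\gamma\in\mathbb R,\qquad\mu_n=O(n^{-1/2}).\tag{3.1}$$

With $Z=\operatorname{sign}(c_q(\varepsilon_0))Z_q$, put

$$Y(u)=Z(u)-\gamma\int_0^ue^{-\gamma(u-s)}Z(s)\,ds,\qquad V=\int_0^1Y^2\,du-\Big(\int_0^1Y\,du\Big)^2 .$$

Then $V>0$ almost surely. The process $Y$ is a fractional Ornstein–Uhlenbeck process if $q=1$, and a classical one if $q\alpha=1$. The relevant scale for $\beta$ is

$$\delta_n=\frac1{n^{1/2}d_n}\asymp\begin{cases}n^{-3/2+q(1-H)},&H>1-1/(2q),\\ n^{-1}(\log n)^{-1/2},&H=1-1/(2q).\end{cases}$$

In all cases $n\delta_n\to0$.

For $h\in\mathbb R^2$, let $P_{n,h}$ be the law of the data when $\beta_n=1-\gamma/n+h_1\delta_n$ and $\mu_n=h_2n^{-1/2}$. Put $z_t=(\delta_nX_{t-1},n^{-1/2})^\top$.

THEOREM 3.1. *Suppose that $\varepsilon_0$ has finite Fisher information, and let $J_n=I\sum_{t=1}^nz_tz_t^\top$. There are statistics $S_n$ such that, under $P_{n,0}$ and for every $h$,*

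$$\log\frac{dP_{n,h}}{dP_{n,0}}=h^\top S_n-\tfrac12h^\top J_nh+o_P(1),\qquad(S_n,J_n)\xrightarrow{d}(J^{1/2}\zeta,J).$$

*Here $J=I\int_0^1(Y,1)^\top(Y,1)\,du$, and $\zeta$ is standard normal in $\mathbb R^2$ and independent of $Y$.*

Thus, for nonaffine $f$, the model is locally asymptotically mixed normal. With the intercept unknown, the information for $h_1$ is $IV$.

We now define the estimator. Fix integers $p\ge1$ and $B\ge K+2$, and let $\ell=\lfloor(n-p)/B\rfloor$. For a trial value $b$, form the residuals $e_t(b)=X_t-bX_{t-1}$. Let $M_n(b)$ be the $B\times K$ matrix obtained by centering the columns of the matrix with rows

$$\sum_{p+(i-1)\ell<t\le p+i\ell}\Psi\big(e_t(b),\dots,e_{t-p}(b)\big),\qquad1\le i\le B.$$

Let $\hat D_n$ be the average over $p<t\le n$ of $\sum_i\partial_i\Psi(e_t(1),\dots,e_{t-p}(1))$, and set

$$Q_n(b)=\min\{|M_n(b)\theta|^2:\hat D_n\theta=1,\ |\theta|\le\log n\}.$$

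Let $\hat\beta_n$ be a measurable minimizer of $Q_n$ over $|b-1|\le(\log n)/n$. For $b$ in this range put

$$\tau_n(b)=\operatorname{sign}(\hat\beta_n-b)\Big[(B-K-1)\Big(\frac{Q_n(b)}{Q_n(\hat\beta_n)}-1\Big)\Big]^{1/2}.$$

Where these quantities are undefined, give them any value. The construction uses only the data and the integers $p$ and $B$.

THEOREM 3.2. *Let $f$ be nonaffine, and let $p$ be large enough that $I_p>0$. Under (3.1), for every real $h$,*

$$\frac{\hat\beta_n-\beta_n}{\delta_n}\xrightarrow{d}\frac{\zeta}{(I_pV_{p,B})^{1/2}},\qquad\tau_n(\beta_n-h\delta_n)\xrightarrow{d}\frac{\zeta+h(I_pV_{p,B})^{1/2}}{(\chi^2/(B-K-1))^{1/2}}.$$

*The variables $\zeta$, $\chi^2$ and $V_{p,B}$ are independent, $\zeta$ is standard normal, and $\chi^2$ is chi-square with $B-K-1$ degrees of freedom. Moreover, $V_{p,B}>0$ almost surely, and $V_{p,B}\to V$ in probability as $B\to\infty$. In particular, $\tau_n(\beta_n)$ has a Student limit with $B-K-1$ degrees of freedom.*

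COROLLARY 3.1. (i) *If $f$ is not affine, then $n(1-\hat\beta_n)\to\gamma$ in probability for all large $p$. If $f$ is affine, no estimator is consistent at two different values of $\gamma$, even if $f$ and $r$ are known.*

(ii) *Let $0<I<\infty$, and let $L$ be bounded, continuous, even and nondecreasing on $[0,\infty)$. Every sequence of estimators $T_n$ satisfies*

$$\lim_{M\to\infty}\liminf_{n\to\infty}\sup_{|h|\le M}E_{n,h}L\Big(\frac{T_n-\beta_n}{\delta_n}\Big)\ge EL\Big(\frac\zeta{(IV)^{1/2}}\Big).$$

*For $T_n=\hat\beta_n$, the left side tends to the right side as first $B\to\infty$ and then $p\to\infty$.*

REMARK 2. (i) Inverting $\tau_n$ gives confidence sets whose critical values do not depend on $\gamma$, $H$, $q$, $f$ or $r$. The test based on $\tau_n(1)$ detects alternatives at distance $\delta_n$ from one. Under these alternatives, the least squares statistics of [6, 7] have the same limits as under the unit root.

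(ii) On the boundary $H=1-1/(2q)$ studied in [7], the scaling limit of $X$ is the same as for independent noise. Nevertheless, the logarithm in the norming makes $\gamma$ estimable.

REMARK 3. The results hold for each fixed noise law, and Theorem 3.2 is not uniform as $f$ approaches an affine function. We give no data-driven rule for increasing $p$ and $B$ with $n$. When $I=\infty$, Theorem 3.2 applies, but we do not determine the optimal rate.

**4. Proofs.**

4.1. *Proof of Proposition 2.1.* Let $F$ be centered, with chaos components $F^{(k)}$. The covariance matrix of $p+1$ consecutive variables is nonsingular. Hence the maximal correlation between their linear span and its shift by $t$ is at most $\rho_t=\min(1,C_p(1+|t|)^{-\alpha})$, and

$$|EF_0^{(k)}F_t^{(k)}|\le\rho_t^k\,E(F^{(k)})^2$$

(cf. Arcones [1]). This proves the first bound in (i). Since $(m+1)\alpha>1$, it also proves the linear bound for the sum of the components with $k>m$. It remains to treat short $F$ with finitely many components.

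The first component of a short $F$ has the form $G_1-G_0$ with $G$ local and linear, so its partial sums are bounded in $L^2$. For $k\ge2$, $F^{(k)}$ is a linear combination of Wick products $:\!N_{t_1}\cdots N_{t_k}\!:$. Replace each of these by $e^{i\sum t_j\lambda_j}$ and symmetrize. This gives a trigonometric polynomial $P$ with $k!P(0)=c_k(F)$, and $(F_t^{(k)})$ has spectral density

$$k!\int_{\lambda_1+\dots+\lambda_k=\lambda}|P(\lambda_1,\dots,\lambda_k)|^2\prod_jw(\lambda_j).\tag{4.1}$$

If $k\le m$, then $P(0)=0$, so $|P|^2\le C_p\operatorname{Var}F\sum_j\lambda_j^2$. As $\lambda^2w$ is bounded and $w$ is integrable, (4.1) is bounded. This proves the linear bound in (i).

Split $N=N^{\rm lo}+N^{\rm hi}$ into the independent parts with frequencies $|\lambda|\le\eta$ and $|\lambda|>\eta$. Let $F^{\rm hi}$ be the Wick polynomial $F^{(k)}$ evaluated in $N^{\rm hi}$. The spectral density of $F^{(k)}-F^{\rm hi}$ is (4.1) restricted to $\min_j|\lambda_j|\le\eta$. It tends to zero uniformly as $\eta\to0$. For $k\le m$ this follows from the bound on $P$. For $k>m$ it follows from Young's convolution inequality, since $w\in L^{k/(k-1)}$.

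Fix $\eta$. The spectral and cross-spectral densities of the processes $F^{\rm hi}$ are finite combinations of convolutions of at least two bounded functions. They are therefore continuous, and the normalized partial sums have Brownian covariances in the limit.

The spectral kernel of a normalized sum over an interval $A\subset[1,n]$ is bounded in modulus by $C_\eta n^{-1/2}|\sum_{t\in A}e^{it\sum\lambda_j}|$. The integral of this bound over any one variable is $O(n^{-1/2}\log n)$. By Schur's test, the kernel has operator norm $O(n^{-1/2}\log n)$ for every nontrivial splitting of its variables. Its $L^2$ norm is bounded, so all its nontrivial contractions tend to zero. Multiple integrals with convergent covariances and vanishing contractions are jointly asymptotically normal [20, 21]. Thus the sums of the $F^{\rm hi}$ converge to a multivariate Brownian motion.

For $k\le m$, the process $\mathcal H_k(N_t)-:\!(N_t^{\rm lo})^k\!:$ has a bounded spectral density. Its partial sums are therefore $O(n^{1/2})=o(\sigma_{k,n})$ in $L^2$. So the Hermite sums are asymptotically independent of the sums of the $F^{\rm hi}$. Letting $\eta\to0$ gives the existence of $\sigma^2(F)$, the convergence to $W_F$ and the independence in (ii).

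The joint convergence to $Z_k$ for $k\alpha<1$ is the noncentral limit theorem [2, 11, 25]. If $m\alpha=1$, the convergence to $Z_m$ is Theorem 1′ of [5], so by [20] the corresponding kernels $a_n$ have vanishing contractions. For a bounded sequence of kernels $b_n$ of order $k<m$ and for $1\le j\le k$,

$$\|a_n\otimes_jb_n\|^2\le\|a_n\otimes_{m-j}a_n\|\,\|b_n\|^2\to0.$$

Two convergent vectors of multiple integrals whose mutual contractions vanish are asymptotically independent [18]. This completes the proof. □

4.2. *Proof of Theorem 2.1.* Since $w$ is bounded below, we may write $N=\xi+N'$, where $\xi$ is nondegenerate Gaussian white noise independent of $N'$. Let $F\in\mathcal P_p$ be nonzero. Condition on $N'$ and take the Hoeffding decomposition of $\sum_{t=1}^nF_t$ in the variables $\xi_t$.

The component indexed by $\{t-j,t\}$ comes only from the part of $F_t$ containing products at lag $j$. Its mean square does not depend on $t$. It vanishes only if that part is an additive function of $(N_t,N_{t-j})$. As $f(\mathbb R)$ is a nondegenerate interval, this forces all coefficients at lag $j$ to vanish. If no products occur in $F$, the same argument applies to the components indexed by $\{t\}$. Hence $\operatorname{Var}\sum_{t=1}^nF_t\ge c'n$ for some $c'>0$, which proves the first assertion.

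*Proof of* (ii). Suppose $I<\infty$. Then $D(F)^2\le I\sigma^2(F)\le C\,EF^2$ for every short polynomial $F$ in $\arctan\varepsilon_0$. Shortness is given by finitely many $L^2$-continuous constraints, so the bound holds, with a larger $C$, for all polynomials in $\arctan\varepsilon_0$. For $\psi\in C_c^1(\mathbb R)$, approximate $\psi\circ\tan$ by polynomials in $C^1[-\pi/2,\pi/2]$. We obtain $(E\psi'(\varepsilon_0))^2\le C\,E\psi(\varepsilon_0)^2$. This inequality characterizes finite Fisher information (Huber, *Robust Statistics*, Wiley, 1981, Theorem 4.2).

*Proof of* (i). The density $g$ is bounded, so $f'$ has no zero. Replacing $N$ by $-N$ if necessary, assume $f'>0$. Then $EN_0f(N_0)>0$, so $q=1$.

With $\phi$ the standard normal density, we have $g\circ f=\phi v$. So $v$ is locally absolutely continuous, and $xv-v'=-(g'/g)\circ f$ is centered and square integrable. Write this function as $\sum_{k\ge1}a_k\mathcal H_k$. Then $\tilde v=\sum_{k\geq1} a_k\mathcal H_{k-1}$ and $\tilde v'$ are square integrable, and $\phi(v-\tilde v)$ is constant. The constant is zero, because $\phi v\to0$ at infinity and $\phi\tilde v$ is integrable. Thus $v$ and $v'$ are square integrable.

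Let $R_n$ be the covariance matrix of $(N_1,\dots,N_n)$, and put

$$U=R_n^{-1}(N_1,\dots,N_n)^\top,\qquad s_t=U_tv(N_t)-v'(N_t).$$

Integration by parts in the variable $N_t$ gives, for bounded $\psi$ with bounded continuous gradient,

$$E\,\partial_t\psi(\varepsilon_1,\dots,\varepsilon_n)=E\,s_t\psi(\varepsilon_1,\dots,\varepsilon_n).\tag{4.2}$$

Since $EU_tN_s=1_{s=t}$, formula (A.1) yields

$$Es_ss_t=(R_n^{-1})_{st}\,Ev(N_s)v(N_t)+1_{s=t}\,Ev'(N_0)^2 .$$

For every $y\in\mathbb R^n$,

$$y^\top R_n^{-1}y=\sup_x(2x^\top y-x^\top R_nx)\le\int\Big|\sum_ty_te^{it\lambda}\Big|^2\frac{d\lambda}{w(\lambda)}.\tag{4.3}$$

Let $I^*$ be the right side of (2.2), and let $A\subset[1,n]$ be an interval of integers. Apply (4.3) to $y_t=v(N_t)1_A(t)$, and apply Fejér's theorem to the continuous function $1/w$. This gives $E(\sum_As_t)^2\le|A|(I^*+o(1))$ as $|A|\to\infty$, uniformly in $n$ and in the position of $A$.

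Now let $F\in\mathcal P_p$ be short. Center it, and redefine $F_t=0$ for $t\le p$. By (4.2), $EF_t\sum_{s\in A}s_s=D(F)$ for all but at most $p$ indices $t\in A$, and the remaining terms are bounded. Therefore

$$E\Big(\sum_{t\in A}(s_t-F_t)\Big)^2\le|A|\big(I^*-2D(F)+\sigma^2(F)+o(1)\big).\tag{4.4}$$

In particular, $I\le I^*$.

For the converse, note that (4.2) extends $D$ continuously to all local functionals of a fixed finite set of variables. Let $\kappa(\lambda)=\sum_j\kappa_je^{ij\lambda}$ be a real even trigonometric polynomial with $\kappa(0)=0$. Put

$$G=\sum_j\kappa_jN_j,\qquad F=Gv(N_0)-E[GN_0]\,v'(N_0).$$

The chaos components of $F$ are multiples of $:\!GN_0^k\!:$. Since $\sum\kappa_j=0$, $F$ is short. The functions $\kappa^2w$ and $\kappa w*\kappa w$ are continuous. So (A.1) and Fejér's theorem give

$$D(F)=\int\kappa\,d\rho_v+Ev'(N_0)^2\int\kappa w\,d\lambda,\qquad\sigma^2(F)=\int\kappa^2w\,d\rho_v+\int(\kappa w*\kappa w)\,d\rho_{v'},$$

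where $\rho_{v'}$ is defined in the same way as $\rho_v$.

Let $\chi$ be a continuous even cutoff with values in $[0,1]$ that vanishes near $0$. Take $\kappa=(1-\cos\lambda)\tilde\kappa$, where $\tilde\kappa$ approximates $\chi/((1-\cos\lambda)w)$ uniformly. Since $(1-\cos\lambda)w$ is bounded, $\kappa w$ is uniformly close to $\chi$. We can thus arrange that $\kappa w\to1$ boundedly off $0$. Then $D(F)\to I^*$ and $\sigma^2(F)\to I^*$.

Finally, $F$ is a sum of square integrable functions of pairs $(\varepsilon_0,\varepsilon_j)$. Each of these is an $L^2$ limit of polynomials in $(\arctan\varepsilon_0,\arctan\varepsilon_j)$. Shortness is a closed condition of finite codimension, so the approximating sums can be taken short. Shifting individual terms in time and dropping constants changes none of $c_k$, $D$ and $\sigma^2$, and puts these sums in $\bigcup_p\mathcal P_p$. By the continuity of $D$ and $\sigma^2$, we get $I\ge I^*$.

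If $I=0$, then $v'=0$ and $f$ is affine. If $f$ is affine, then $\rho_v$ is carried by $\{0\}$ and $I=0$. □

4.3. *Two lemmas.* Both are stated under (3.1). Put $H_q=1-q\alpha/2\ge1/2$.

LEMMA 4.1. *For $0\le s\le t\le n$,*

$$\|X_t-X_s\|_2\le Cd_n((t-s)/n)^{H_q}.\tag{4.5}$$

*Jointly with the limits in Proposition 2.1(ii), $X_{\lfloor nu\rfloor}/d_n\to Y(u)$ in finite dimensional distributions. The integrals of this process and of its square over intervals converge jointly as well.*

PROOF. With $\Sigma_t=\sum_{j\le t}(\varepsilon_j+\mu_n)$, we have

$$X_t=\Sigma_t-(1-\beta_n)\sum_{j<t}\beta_n^{t-1-j}\Sigma_j.$$

Hence $\|X_t\|_2\le Cd_n$. Now (4.5) follows from $X_t-X_s=\Sigma_t-\Sigma_s-(1-\beta_n)\sum_{s\le j<t}X_j$ and $d_j\le Cd_n(j/n)^{H_q}$.

The functional $\varepsilon_0-\sum_{k=q}^mc_k(\varepsilon_0)\mathcal H_k(N_0)/k!$ is short, so $\Sigma_{\lfloor nu\rfloor}/d_n\to Z(u)$. The increment bounds allow all sums and integrals to be approximated by fixed Riemann sums, which proves the rest. □

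For $F=\psi(\varepsilon_0,\dots,\varepsilon_{-p})\in\mathcal P_p$, let $F_t[u]=\psi(\varepsilon_t+u_t,\dots,\varepsilon_{t-p}+u_{t-p})$.

LEMMA 4.2. *Let $A=A_n\subset(p,n]$ be deterministic intervals. There are variables $\xi_n=O_P(n^{(H-1)/2})$ and $\xi_n'=O_P(1)$ with the following property. For all real $a,b$, with $u_t=a+bX_{t-1}$ and $\varrho=|a|+|b|d_n$,*

$$\Big|\sum_{t\in A}\big(F_t[u]-F_t-D(F)u_t\big)\Big|\le n\varrho(\xi_n+\varrho\xi_n').$$

PROOF. The second order Taylor remainder is at most $C\sum u_t^2\le n\varrho^2\xi_n'$. With $G^i=\partial_i\psi-E\partial_i\psi$, the first order error is

$$\sum_i\sum_{t\in A}\big[aG_t^i+bG^i_tX_{t-i-1}+b(E\partial_i\psi)(X_{t-i-1}-X_{t-1})\big].$$

The coefficient of $a$ is $O_P(n^H)$ by Proposition 2.1(i). The last term contributes $bO_P(n^{1/2}d_n)$ by (4.5).

For the middle term, cut $A$ into pieces of length at most $n^{1/2}$ and freeze $X$ on each piece. By the Cauchy–Schwarz inequality, Proposition 2.1(i) and (4.5), the coefficient of $b$ has $L^1$ norm at most $Cnd_n(n^{(H-1)/2}+n^{-1/4})$. Since $(1-H)/2<1/4$, the lemma follows. □

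4.4. *Proof of Theorem 3.1.* Here $q=1$, so $H_q=H>1/2$. Let $F$ be the centered maximizer in the definition of $I_p$. Then $D(F)=\sigma^2(F)=I_p$. As before, set $F_t=0$ for $t\le p$.

*Step 1: the score.* This step holds under any sequence satisfying (3.1). Let $z_t^{(j)}$ be obtained from $z_t$ by replacing $t-1$ with the last of the points $\lfloor in2^{-j}\rfloor$ that is smaller than $t$.

Suppose that $E(\sum_Ay_t)^2\le|A|\,\omega(|A|)^2$ for all intervals $A$, with $\omega$ bounded and nonincreasing. Passing from level $i$ to level $i+1$ changes $\sum z_t^{(i)}y_t$ by $2^i$ terms. Each is $\delta_n$ times an increment of $X$ times a block sum of $y$. Also $z^{(i)}=z$ once $2^i\ge n$. As in Young's construction of the integral [26], the Cauchy–Schwarz inequality and (4.5) give

$$E\Big|\sum_t(z_t-z_t^{(j)})y_t\Big|\le C\sum_{i\ge j}2^{-i(H-1/2)}\,\omega(\lfloor n2^{-i-1}\rfloor).\tag{4.6}$$

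Apply this with $j=0$ and $y_t=s_t-F_t$. By (4.4) and dominated convergence,

$$\limsup_nE\Big|\sum_tz_ts_t-\sum_tz_tF_t\Big|\le C(I-I_p)^{1/2},\tag{4.7}$$

where $C$ does not depend on $p$. In the same way, $E|\sum z_ts_t|$ is bounded, uniformly over bounded values of $n(1-\beta_n)$ and $n^{1/2}\mu_n$.

For fixed $j$ and $p$, the sums $\sum z_t^{(j)}F_t$ are uniformly integrable. Indeed, the normalized block sums of $F$ converge in law together with their second moments, and $X_t/d_n$ is bounded in $L^2$. By Lemma 4.1, these sums converge to Riemann sums for $I_p^{1/2}\int_0^1(Y,1)^\top dW$, where $W$ is a standard Brownian motion independent of $Y$. Let $j\to\infty$ and then $p\to\infty$. By (4.6) and (4.7), the sequence $\sum z_ts_t$ is uniformly integrable, and

$$\Big(\sum_tz_ts_t,\ J_n\Big)\xrightarrow{d}\Big(I^{1/2}\int_0^1(Y,1)^\top dW,\ J\Big).\tag{4.8}$$

*Step 2: changing the parameter.* Let $S_n(h)$ be $\sum z_ts_t$, computed from the residuals belonging to $P_{n,h}$, and put $S_n=S_n(0)$. Let $\Delta_{n,p}$ be $\sum z_tF_t$, computed from the residuals belonging to $P_{n,0}$.

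Fix $h$ and $u\in[0,1]$. Under $P_{n,uh}$, the latter residuals equal $\varepsilon_t+uh^\top z_t$. Apply Lemma 4.2 on each of the $2^j$ blocks. The error caused by replacing $z$ with $z^{(j)}$ is $O_P(2^{-jH})$, by the Cauchy–Schwarz inequality and the Lipschitz property of $\psi$. Letting $j\to\infty$, we get

$$\Delta_{n,p}=\sum_tz_tF_t+uI_p\sum_tz_tz_t^\top h+o_P(1).$$

Together with (4.7), this shows that

$$\Gamma_{n,p}(u):=S_n(uh)-\Delta_{n,p}+uJ_nh\to0\tag{4.9}$$

in $P_{n,uh}$-probability, as first $n\to\infty$ and then $p\to\infty$.

*Step 3: integrating the score.* By (4.2), the density $\pi_n$ of $(\varepsilon_1,\dots,\varepsilon_n)$ belongs to $W^{1,1}(\mathbb R^n)$, and $\partial_t\pi_n=-s_t\pi_n$. The map from data to residuals has Jacobian one. So the density $\pi_{n,uh}$ of the data has weak derivative $h^\top S_n(uh)\pi_{n,uh}$ in $u$.

With $\Lambda(u)=uh^\top\Delta_{n,p}-u^2h^\top J_nh/2$, it follows that

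$$\frac{\partial}{\partial u}\big(\pi_{n,uh}e^{-\Lambda(u)}\big)=\pi_{n,uh}e^{-\Lambda(u)}\,h^\top\Gamma_{n,p}(u).$$

On the event $\mathcal E=\{|\Delta_{n,p}|+|J_n|\le M\}$ we obtain

$$\int_{\mathcal E}\big|\pi_{n,h}e^{-\Lambda(1)}-\pi_{n,0}\big|\le C_M\int_0^1E_{n,uh}\big[1_{\mathcal E}|\Gamma_{n,p}(u)|\big]\,du.$$

On $\mathcal E$ we have $|\Gamma_{n,p}(u)|\le|S_n(uh)|+C_M$, and this bound is uniformly integrable by Step 1. By (4.9) and dominated convergence, the right side tends to zero as $n\to\infty$ and then $p\to\infty$.

Under $P_{n,0}$, (4.9) with $u=0$ allows us to replace $\Delta_{n,p}$ by $S_n$. By (4.8), the probability of $\mathcal E$ is close to one for large $M$. This proves the expansion, and (4.8) identifies the limit. □

4.5. *Proof of Theorem 3.2.* Identify $\theta$ with the functional $\Psi\theta\in\mathcal P_p$. Let $\Pi$ denote centering in $\mathbb R^B$, and write $b=\beta_n+\kappa\delta_n$.

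*Step 1: linearization.* We have $e_t(b)=\varepsilon_t+\mu_n-\kappa\delta_nX_{t-1}$. On the search range, the quantity $\varrho$ in Lemma 4.2 is at most $C(1+|\kappa|)n^{-1/2}$, and also at most $Cn^{H-1}\log n$.

Moreover, $\hat D_n=D+O_P(n^{H-1})$ by Proposition 2.1(i) and (4.5). So $D(\theta)=1+O_P(n^{H-1}\log n)$ uniformly over admissible $\theta$. Centering removes the term linear in $\mu_n$. Hence, uniformly over admissible $(b,\theta)$,

$$\ell^{-1/2}M_n(b)\theta=A_n\theta-\kappa\Pi x_n+(1+|\kappa|)o_P(1).\tag{4.10}$$

Here $A_n=\ell^{-1/2}M_n$ evaluated at the true noise, and $x_n$ is the vector of block sums of $\ell^{-1/2}\delta_nX_{t-1}$. By Lemma 4.1, $x_n\to x$ in law, where

$$x_i=B^{1/2}\int_{(i-1)/B}^{i/B}Y\,du.$$

*Step 2: choice of a basis.* Let $\mathcal S_k=\{F\in\mathcal P_p:c_1(F)=\dots=c_k(F)=0\}$, with $\mathcal S_0=\mathcal P_p$. Let $\mathcal K=\{k\le m:\mathcal S_k\ne\mathcal S_{k-1}\}$. Choose a basis of $\mathcal P_p$ consisting of:

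- the element $\theta_0\in\mathcal S_m$ minimizing $\sigma^2$ subject to $D=1$, for which $\sigma^2(\theta_0)=1/I_p$;
- a basis of $\mathcal S_m\cap\ker D$, whose elements are $\sigma^2$-orthogonal to $\theta_0$;
- for each $k\in\mathcal K$, an element of $\mathcal S_{k-1}$ with $c_k=k!$, multiplied by $\ell^{1/2}/\sigma_{k,n}$.

Let $T_n$ be the matrix with these columns. It is bounded, and $\hat D_nT_n\to(1,0,\dots,0)$ in probability. By Proposition 2.1, jointly with $x_n$,

$$A_nT_n\xrightarrow{d}\Pi[\xi,\mathbf G,\mathbf Z].$$

The entries of $\xi$ are independent $N(0,1/I_p)$ variables. The rows of $\mathbf G$ are independent, identically distributed, nondegenerate normal vectors. The columns of $\mathbf Z$ are the increments of $Z_k$, $k\in\mathcal K$, over the $B$ blocks. The three objects $\xi$, $\mathbf G$ and $(\mathbf Z,Y)$ are independent.

*Step 3: full rank.* We claim that $[\mathbf1,\xi,\mathbf G,\mathbf Z,x]$ has rank $K+2$ almost surely. Since $B\ge K+2$ and $\xi,\mathbf G$ have densities, it suffices to show that $[\mathbf1,\mathbf Z,x]$ has full column rank.

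Let $\Theta$ be the determinant of its first $|\mathcal K|+2$ rows. This variable belongs to a finite sum of Wiener chaoses. Such a variable has a density unless it is constant [23], so it suffices to show that the top order kernel of $\Theta$ is nonzero.

Pairing (2.1) with $y^{\otimes k}$, $y\in L^2(\mathbb R)$, gives $C_k\int_0^u\chi(s)^k\,ds$, where $\chi(s)=\int(s-s')_+^{H-3/2}y(s')\,ds'$. Every step function $\chi$ on $[0,1]$ arises in this way. Indeed, by Abel's integral, $y(s)=(s-a)^{1/2-H}1_{(a,1]}(s)$ produces a multiple of $1_{(a,1]}$. If $m\alpha=1$, we pair the independent Brownian noise with $\chi^m$.

By the product formula, the top order kernel of $\Theta$, paired with the corresponding tensor power, is the determinant obtained by substituting $\chi^k\,ds$ for $dZ_k$, up to a nonzero factor. Let $\chi$ take distinct positive constant values on the first $|\mathcal K|+1$ blocks. The cofactor of the last entry of the $x$ column is then a nonzero generalized Vandermonde determinant.

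On the next block, let $\chi$ be the indicator of either its first half or its second half. The two choices give matrices that differ only in that last entry. They do differ there, because the weight $\int_s^{i/B}e^{-\gamma(u-s)}\,du$ of $dZ(s)$ in $x_i$ is strictly decreasing in $s$ on block $i$. So at least one of the two determinants is nonzero, which proves the claim.

*Step 4: the limiting regression.* Write $\theta=T_n\eta$. By Step 3, the smallest singular value of $[A_nT_n,\Pi x_n]$ is bounded away from zero in probability. So, with probability arbitrarily close to one, the norm of (4.10) is at least $c'|(\eta,\kappa)|-1$ for some $c'>0$.

For fixed $\kappa$, the point $\theta=\theta_0/\hat D_n\theta_0$ is admissible with probability tending to one and gives a value $O_P(1)$. Thus the minimizing $(\eta,\kappa)$ are tight, as are the minimizing $\eta$ for each fixed $\kappa$. On bounded sets, the restrictions $|\theta|\le\log n$ and $|b-1|\le(\log n)/n$ are eventually inactive.

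The minimizers and the normalized minima therefore converge jointly in law to those of

$$|\Pi(\xi+\mathbf G\eta'+\mathbf Z\eta''-\kappa x)|^2 .$$

This is the ordinary regression of $\xi$ on the $K+1$ columns of $[\mathbf1,\mathbf G,\mathbf Z,x]$. These columns are independent of $\xi$. Let $V_{p,B}$ be the squared distance from $x$ to the span of $[\mathbf1,\mathbf G,\mathbf Z]$. Conditionally on the regressors, the coefficient of $x$ is $N(0,(I_pV_{p,B})^{-1})$. The residual sum of squares is $\chi^2/I_p$ and is independent of this coefficient. The limit of $\tau_n(\beta_n-h\delta_n)$ is the usual $t$-statistic for the value $\kappa=-h$. This gives both limit laws.

*Step 5: many blocks.* As $B\to\infty$, $|\Pi x|^2\to V$ by continuity of $Y$. Rescale the columns of $[\mathbf G,\mathbf Z]$ so that their entries have unit variance. By joint self-similarity, the rows then have the law of the first $B$ terms of a fixed centered stationary sequence. This sequence is ergodic, being a shift-equivariant function of white noise. Its covariance matrix is nonsingular, since different chaoses are orthogonal. Hence $B^{-1}$ times the Gram matrix of the centered columns has a nonsingular limit in probability.

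For any such column $a$, we have $B^{-1/2}\langle\Pi x,a\rangle=B^{-1}\sum_iy_ia_i$, where $y_i$ is the average of $Y-\int_0^1Y$ over block $i$. The averages of $a$ over fixed fractions of the index range tend to zero in probability. Approximating $Y$ by step functions, we conclude that this inner product tends to zero in probability. So the projection of $\Pi x$ on the centered columns vanishes in the limit, and $V_{p,B}\to V$. □

4.6. *Proof of Corollary 3.1.* The first assertion of (i) follows from Theorem 3.2, since $n\delta_n\to0$.

Now let $f$ be affine. We may take $\varepsilon=N$ and $\mu_n=0$. Put $\mathbf X=(X_0,\dots,X_{n-1})^\top$. Since $EU_tX_{t-1}=0$, the Kullback–Leibler divergence between the laws with roots $\beta_n$ and $\beta_n'$ equals $\frac12(\beta_n-\beta_n')^2E\mathbf X^\top R_n^{-1}\mathbf X$.

We bound the expectation by (4.3), with $\hat X(\lambda)=\sum_{t=1}^nX_{t-1}e^{it\lambda}$. For $|\lambda|\le1/n$, use $E|\hat X|^2\le Cn^2d_n^2$. For $|\lambda|>1/n$, use

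$$(e^{-i\lambda}-\beta_n)\hat X(\lambda)=\sum_{t=1}^nN_te^{it\lambda}-X_ne^{in\lambda}.$$

The Fejér means of $w\asymp|\lambda|^{\alpha-1}$ are at most $Cw$, so $E|\hat X|^2\le C\lambda^{-2}(nw(\lambda)+d_n^2)$. As $d_n^2\asymp n^{2-\alpha}$, both ranges contribute $O(n^2)$. The divergence between the laws for two values of $\gamma$ is therefore bounded, and no consistent test separates them.

The inequality in (ii) is the local asymptotic minimax theorem for mixed normal experiments [15]. That theorem bounds the risk below by the risk of the first coordinate of $J^{-1/2}\zeta$, and here $(J^{-1})_{11}=(IV)^{-1}$.

Theorem 3.2 applies along every bounded sequence of parameters $h$. Hence the left side for $\hat\beta_n$ equals $EL(\zeta(I_pV_{p,B})^{-1/2})$. It remains to let $B\to\infty$ and then $p\to\infty$. □

## APPENDIX: A COVARIANCE FORMULA

Let $v$ be locally absolutely continuous, with $v(N_0)$ and $v'(N_0)$ square integrable. For $G$ in the linear span of $N$, put

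$$\delta(G,t)=Gv(N_t)-E[GN_t]\,v'(N_t).$$

This is a Skorokhod integral. It is centered and square integrable. If $v=\sum a_k\mathcal H_k$, it equals $\sum a_k:\!GN_t^k\!:$. The covariance identity for Skorokhod integrals ([19], Section 1.3) gives

$$\begin{aligned}E\,\delta(G,s)\delta(G',t)={}&E[GG']\,E[v(N_s)v(N_t)]\\&+E[GN_t]\,E[G'N_s]\,E[v'(N_s)v'(N_t)].\end{aligned}\tag{A.1}$$

In this notation, $s_t=\delta(U_t,t)$.
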